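\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,url}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\x}{\mathbf{x}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Tr}{Tr}

\title[Congruences ``\`a la Lucas'' and traces of radicals]
{Algebraic independence, congruences ``\`a la Lucas'', and traces of radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamczewski, Bell, and Delaygue proved that power series satisfying congruences ``\`a la Lucas'' modulo infinitely many prime ideals can be algebraically dependent only if a non-trivial Laurent monomial in them is a rational function. We give a short proof of this criterion, in its original generality and with its quantitative refinement. Modulo one well-chosen prime ideal the series become radicals, and it suffices to take the trace of the given relation. No Kolchin-like result on difference equations is needed.
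\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}

This note is devoted to the algebraic independence criterion of Adamczewski, Bell, and Delaygue \cite{ABD}. Its main applications concern Siegel's $G$-functions, among which one finds many hypergeometric series and many generating series from enumerative combinatorics. The algebraic relations between such functions are governed by differential Galois groups, which can be hard to compute. The criterion avoids this computation when the coefficients obey suitable congruences.

The model example is the family
$$
\mathfrak f_r(z):=\sum_{n=0}^{\infty}\binom{2n}{n}^r z^n \qquad (r\geq 1).
$$
By Lucas' theorem on binomial coefficients, every prime number $p$ gives a congruence
\begin{equation}\label{eq: model}
\mathfrak f_r(z)\equiv A(z)\,\mathfrak f_r(z^p) \mod p,
\end{equation}
where $A$ is a polynomial of degree less than $p$. More generally, one can consider series in several variables over the fraction field of a Dedekind domain, replace $z^p$ by $z^{p^k}$, and allow $A$ to be a rational function of height $O(p^k)$. Suppose that $f_1,\ldots,f_n$ satisfy such congruences modulo infinitely many prime ideals. The criterion, Theorem~\ref{thm: ind} below, says that they are algebraically dependent exactly when $f_1^{a_1}\cdots f_n^{a_n}$ is rational for some integers $a_1,\ldots,a_n$, not all zero.

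To our knowledge, the only proof in the literature is the original one.\footnote{Statements of \cite{ABD} are numbered as in the arXiv version of March 2016.} It reappears in the work of Adamczewski, Bell, Delaygue, and Jouhet on $q$-series \cite[Section 4]{ABDJ}. One first iterates the congruences so as to obtain difference equations $f_i(z)\equiv B_i(z)f_i(z^q)$ with a common $q$. The argument then has three stages.

\begin{itemize}
\medskip
\item[(i)] A Kolchin-like proposition \cite[Proposition 4.3]{ABD} is proved by choosing a relation with the fewest monomials, transforming it by $z\mapsto z^q$, and eliminating one monomial. Modulo each prime ideal, it provides an auxiliary rational function $r$ such that $B_1^{m_1}\cdots B_n^{m_n}=r(z^q)/r(z)$.
\medskip
\item[(ii)] This identity concerns the $B_i$ and has to be transferred to the $f_i$. The function $r$ is normalized, the pigeonhole principle makes the $m_i$ independent of the prime ideal, and a second computation with the Frobenius identifies $r$ with the reduction of a monomial in the $f_i$.
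\medskip
\item[(iii)] The height of $r$ is bounded uniformly, and the rationality of the monomial follows by looking at the minors of a matrix of coefficients.
\medskip
\end{itemize}

Our proof does without (i) and (ii). We read \eqref{eq: model} as saying that $\mathfrak f_r$ becomes a radical modulo $p$, namely $A^{-1/(p-1)}$. The conjugates of a radical are constant multiples of it, hence so is its trace. Therefore \emph{an irrational radical has trace zero}. Now take any algebraic relation and divide it by one of its terms, so that it expresses $1$ as a linear combination of monomials. If these monomials are all irrational, they remain so modulo a suitable prime ideal. Taking the trace there gives a contradiction.

\begin{rem}
The iteration of the congruences, and the use of heights and minors as in (iii), are borrowed from \cite[Remark 3.3 and Section 4.2]{ABD}. We prove everything we use of them. The linear independence of radicals is a classical subject, going back at least to Besicovitch \cite{Be} and Mordell \cite{Mo}, and the trace argument for it is folklore (see \cite{Ga} for a related Galois-theoretic account). The contribution of this note is to observe that this argument replaces (i) and (ii).

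For a single series, the algebraic equation furnished by \eqref{eq: model} was used to prove transcendence by Sharif and Woodcock \cite{SW}, and by Allouche, Gouyou-Beauchamps, and Skordev \cite{AGS}. Caruso, F\"urnsinn, and Vargas-Montoya \cite[Section 2.1]{CFV} study its Galois group by Kummer theory, and note the consequences for transcendence. The first application of Lucas congruences to algebraic independence is due to Adamczewski and Bell \cite[Section 10]{AB13}. Vargas-Montoya \cite{VM} has obtained a $p$-adic criterion of the same shape for a different class of series, by means of Kolchin's theorem on differential equations.
\end{rem}

After some notation, the proof occupies Sections~\ref{sec: lucas} and~\ref{sec: criterion}. From Galois theory it needs only the fact that a splitting field of separable polynomials is a Galois extension. Section~\ref{sec: compl} contains two complements, on which the proof does not depend.

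\section{Notation}\label{sec: not}

We fix indeterminates $\x=(x_1,\ldots,x_d)$ and write $\x^m:=(x_1^m,\ldots,x_d^m)$ for an integer $m\geq 1$. Given a tuple $\f=(f_1,\ldots,f_n)$ and $\ba$ in $\mathbb Z^n$, we set $\f^{\ba}:=f_1^{a_1}\cdots f_n^{a_n}$ and $|\ba|:=|a_1|+\cdots+|a_n|$.

\subsubsection*{Rational functions}
Let $K$ be a field. We regard $K(\x)$ and $K[[\x]]$ as subrings of the fraction field of $K[[\x]]$, and call a series \emph{rational} if it lies in $K(\x)$. If $u=U/V$ with $U$ and $V$ coprime non-zero polynomials, the \emph{height} $H(u)$ is the larger of their total degrees. For non-zero rational functions $u,v$ and an integer $m\geq1$, we have
\begin{equation}\label{eq: height}
H(uv)\leq H(u)+H(v),\qquad H\big(u(\x^m)\big)\leq mH(u),\qquad H(u^{\pm m})=mH(u).
\end{equation}
The equality holds because powers of coprime polynomials are coprime.

\subsubsection*{Reduction}
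Throughout, $R$ is a Dedekind domain with fraction field $K$, and prime ideals are understood to be non-zero. Each localization $R_\p$ is a discrete valuation ring, and a non-zero element of $K$ is a unit of $R_\p$ for all but finitely many $\p$. Once $\p$ is fixed, a bar denotes the reduction modulo $\p R_\p$ of an element of $R_\p[[\x]]$. We view reductions in $\Bbbk[[\x]]$, where $\Bbbk$ is an algebraic closure of $R/\p$.

\section{Lucas-type congruences and radicals}\label{sec: lucas}

The following class of series was introduced in \cite[Definition 3.1]{ABD}.

\begin{defn}\label{def: L}
Let $\mathcal S$ be a set of prime ideals of $R$. A series $f\in K[[\x]]$ with constant term $1$ belongs to $\mathcal L_d(R,\mathcal S)$ if there is a constant $C>0$ such that the following hold for each $\p$ in $\mathcal S$.
\begin{itemize}
\medskip
\item[(i)] The coefficients of $f$ lie in $R_\p$.
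\medskip
\item[(ii)] The field $R/\p$ is finite, say of characteristic $p$.
\medskip
\item[(iii)] For some integer $k\geq1$ and some $A\in K(\x)\cap R_\p[[\x]]$, which may depend on $\p$,
$$
f(\x)\equiv A(\x)f\big(\x^{p^k}\big)\mod \p R_\p[[\x]].
$$
\item[(iv)] One has $H(A)\leq Cp^k$.
\end{itemize}
\end{defn}

When finitely many such series are given, $C$ denotes a constant that is valid for all of them. They are units of $R_\p[[\x]]$, so every Laurent monomial in them can be reduced modulo $\p$. Conditions (ii)--(iv) will be used only through the next lemma.

\begin{lem}\label{lem: radical}
Let $f_1,\ldots,f_n\in\mathcal L_d(R,\mathcal S)$ and $\p\in\mathcal S$. There is an integer $N\geq1$, non-zero in $\Bbbk$, such that each $\bar f_i^{\,N}$ is rational of height at most $2CN$.
\end{lem}

\begin{proof}
Let $A_i$ and $q_i=p^{k_i}$ be attached to $f_i$ by Definition~\ref{def: L}. Write $A_i=U/V$ in lowest terms, scaled so that $V\in R_\p[\x]$ and $\bar V\neq0$. Then $U=A_iV$ also lies in $R_\p[\x]$, so $\bar A_i=\bar U/\bar V$ is rational of height at most $Cq_i$.

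Let $q>1$ be a common power of $q_1,\ldots,q_n$ and of the cardinality of $R/\p$. Then $\bar f_i(\x^q)=\bar f_i(\x)^q$, and hence
$$
\bar f_i^{\,1-q}=\frac{\bar f_i(\x)}{\bar f_i(\x^q)}
=\bar A_i(\x)\,\bar A_i(\x^{q_i})\cdots\bar A_i\big(\x^{q/q_i}\big).
$$
By \eqref{eq: height}, this product has height at most $Cq_i\frac{q-1}{q_i-1}\leq 2C(q-1)$. We take $N:=q-1$.
\end{proof}

\section{The criterion for algebraic independence}\label{sec: criterion}

We now prove \cite[Theorem 4.1]{ABD}, in a form which also tells where the rational monomial is to be found.

\begin{thm}\label{thm: ind}
Let $\mathcal S$ be an infinite set of prime ideals of $R$, and let $f_1,\ldots,f_n\in\mathcal L_d(R,\mathcal S)$. These series are algebraically dependent over $K(\x)$ if and only if $\f^{\ba}\in K(\x)$ for some non-zero $\ba\in\mathbb Z^n$.

More precisely, suppose that
\begin{equation}\label{eq: relation}
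\sum_{\ba\in I}c_{\ba}\,\f^{\ba}=0,
\end{equation}
where $I\subset\mathbb Z^n$ is finite and the $c_{\ba}$ are non-zero elements of $K(\x)$. Then for every $\bb\in I$ there is $\ba\in I\setminus\{\bb\}$ such that $\f^{\ba-\bb}$ is rational of height at most $2C|\ba-\bb|$.
\end{thm}

\begin{rem}\label{rem: quant}
If \eqref{eq: relation} is a polynomial relation of total degree at most $D$, then $\mathbf m:=\ba-\bb$ satisfies
$$
|m_i|\leq D,\qquad |m_1+\cdots+m_n|\leq D,\qquad H(\f^{\mathbf m})\leq 2CD\min(n,2).
$$
This contains the refinement stated in \cite[Remark 4.2]{ABD}, where the bound for the height is $2CDn$.

Note also that dependence over $L(\x)$, for an extension $L$ of $K$ such as $\mathbb C$, implies dependence over $K(\x)$. Indeed, given a relation over $L[\x]$, one applies coefficientwise a $K$-linear form $L\to K$ that does not vanish on all of its coefficients.
\end{rem}

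\subsection{The trace of a radical}

\begin{lem}\label{lem: trace}
Let $\Bbbk$ be an algebraically closed field, $F:=\Bbbk(\x)$, and $N\geq1$ an integer that is non-zero in $\Bbbk$. Let $g_1,\ldots,g_s\in\Bbbk[[\x]]$ satisfy $g_j\notin F$ and $g_j^N\in F$. If
$$
u_0+u_1g_1+\cdots+u_sg_s=0
$$
with $u_0,\ldots,u_s\in F$, then $u_0=0$.
\end{lem}

\begin{proof}
Let $\mu_N\subset\Bbbk$ be the group of $N$-th roots of unity, which has order $N$. As $T^N-g_j^N$ has the distinct roots $\zeta g_j$, $\zeta\in\mu_N$, the extension $F(g_1,\ldots,g_s)/F$ is Galois. Its group $G$ embeds in $\mu_N^s$ by $\sigma\mapsto(\sigma(g_j)/g_j)_j$, so $|G|$ divides $N^s$ and is non-zero in $\Bbbk$.

The trace $\Tr(g_j)=\sum_{\sigma\in G}\sigma(g_j)$ lies both in $F$ and in $\Bbbk g_j$. Since $g_j\notin F$, it is zero. Taking the trace of the relation thus gives $|G|\,u_0=0$.
\end{proof}

\subsection{Reduction modulo one prime ideal}

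\begin{proof}[Proof of Theorem~\ref{thm: ind}]
An identity $\f^{\ba}=r\in K(\x)$ with $\ba\neq\mathbf 0$ becomes a non-trivial polynomial relation once the negative exponents are cleared. It therefore suffices to prove the last assertion. Dividing \eqref{eq: relation} by $\f^{\bb}$ and clearing denominators, we may assume that $\bb=\mathbf 0$ and that all the $c_{\ba}$ lie in $R[\x]$. Set $J:=I\setminus\{\mathbf 0\}$.

Suppose that no $\f^{\ba}$ with $\ba\in J$ is rational of height at most $2C|\ba|$. This means that, for each $\ba\in J$, the finitely many series
\begin{equation}\label{eq: family}
\x^{\mathbf v}\quad\text{and}\quad \x^{\mathbf v}\f^{\ba}
\qquad\big(\mathbf v\in\mathbb N^d,\ |\mathbf v|\leq 2C|\ba|\big)
\end{equation}
are linearly independent over $K$. The matrix of their coefficients then has a non-zero maximal minor $\delta_{\ba}$. Since $\mathcal S$ is infinite, we can fix $\p\in\mathcal S$ such that $\bar c_{\mathbf 0}\neq0$ and $\bar\delta_{\ba}\neq0$ for all $\ba\in J$. Let $N$ be given by Lemma~\ref{lem: radical}.

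For $\ba\in J$, let $g_{\ba}$ be the reduction of $\f^{\ba}$. By Lemma~\ref{lem: radical} and \eqref{eq: height}, $g_{\ba}^N$ is rational of height at most $2CN|\ba|$. If $g_{\ba}$ itself were rational, we would have $H(g_{\ba})=H(g_{\ba}^N)/N\leq 2C|\ba|$. The reductions of the series \eqref{eq: family} would then be linearly dependent over $\Bbbk$, whereas $\bar\delta_{\ba}\neq0$. So no $g_{\ba}$ is rational, and Lemma~\ref{lem: trace} applies to
$$
\bar c_{\mathbf 0}+\sum_{\ba\in J}\bar c_{\ba}\,g_{\ba}=0.
$$
It gives $\bar c_{\mathbf 0}=0$, a contradiction.
\end{proof}

\begin{rem}
No difference operator occurs in this section. The theorem thus holds for arbitrary residue fields, and for all series with constant term $1$ that satisfy Condition (i) of Definition~\ref{def: L} and the conclusion of Lemma~\ref{lem: radical}. This covers cases in which there is no Frobenius, such as the series $(1-x)^t,\ldots,(1-nx)^t$ over $R=\mathbb C[t]$, with the prime ideals $(t-1/N)$, $N\geq1$.
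\end{rem}

\section{Algebraic relations and heights: two complements}\label{sec: compl}

\subsection{The ideal of relations}

Since Theorem~\ref{thm: ind} applies to every relation and to each of its terms, it describes all the relations at once.

\begin{cor}
Under the assumptions of Theorem~\ref{thm: ind}, let $\Lambda$ be the group of all $\ba\in\mathbb Z^n$ such that $\f^{\ba}\in K(\x)$. The ideal of Laurent polynomials in $K(\x)[Y_1^{\pm1},\ldots,Y_n^{\pm1}]$ vanishing at $\f$ is generated by the binomials $\mathbf Y^{\ba}-\f^{\ba}$, $\ba\in\Lambda$.
\end{cor}

\begin{proof}
Modulo these binomials, any Laurent polynomial is congruent to one whose exponents are pairwise distinct modulo $\Lambda$. By Theorem~\ref{thm: ind}, the latter vanishes at $\f$ only if it is zero.
\end{proof}

\subsection{The condition on heights}

The following example shows that every proof of the criterion has to involve heights. The bound $Cp^k$ in Definition~\ref{def: L} cannot be removed, nor even replaced by $Cp^{2k}$.

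\begin{exam}
Take $R=\mathbb Z$, $f(x):=\sum_{m\geq0}m!\,x^m$, and $g(x):=f(x)+x$. Modulo a prime $p$, each of these two series agrees with a polynomial $P\in\mathbb Z[x]$ of degree less than $p$ with $P(0)=1$. It therefore satisfies Condition (iii) with $k=1$ and $A(x)=P(x)/P(x^p)$, which has height less than $p^2$.

The series $f$ and $g$ are algebraically dependent over $\mathbb Q(x)$. On the other hand, $f$ has radius of convergence zero, so it is transcendental over $\mathbb Q(x)$. Hence $f^ag^b=f^a(f+x)^b$ is rational only when $a=b=0$.
\end{exam}

\begin{thebibliography}{99}

\bibitem{AB13} \textsc{B. Adamczewski and J. P. Bell},
\textit{Diagonalization and rationalization of algebraic Laurent series},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 963--1004; arXiv:1205.4090.

\bibitem{ABD} \textsc{B. Adamczewski, J. P. Bell, and \'E. Delaygue},
\textit{Algebraic independence of $G$-functions and congruences ``\`a la Lucas''},
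Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{52} (2019), 515--559; arXiv:1603.04187.

\bibitem{ABDJ} \textsc{B. Adamczewski, J. P. Bell, \'E. Delaygue, and F. Jouhet},
\textit{Congruences modulo cyclotomic polynomials and algebraic independence for $q$-series},
S\'em. Lothar. Combin. \textbf{78B} (2017), Article 54; arXiv:1701.06378.

\bibitem{AGS} \textsc{J.-P. Allouche, D. Gouyou-Beauchamps, and G. Skordev},
\textit{Transcendence of binomial and Lucas' formal power series},
J. Algebra \textbf{210} (1998), 577--592.

\bibitem{Be} \textsc{A. S. Besicovitch},
\textit{On the linear independence of fractional powers of integers},
J. London Math. Soc. \textbf{15} (1940), 3--6.

\bibitem{CFV} \textsc{X. Caruso, F. F\"urnsinn, and D. Vargas-Montoya},
\textit{Galois groups of reductions modulo $p$ of $D$-finite series},
preprint (2025), arXiv:2504.09429.

\bibitem{Ga} \textsc{P. Garrett},
\textit{Linear independence of roots}, notes (2011),
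\url{https://www-users.cse.umn.edu/~garrett/m/v/linear_indep_roots.pdf}.

\bibitem{Mo} \textsc{L. J. Mordell},
\textit{On the linear independence of algebraic numbers},
Pacific J. Math. \textbf{3} (1953), 625--630.

\bibitem{SW} \textsc{H. Sharif and C. F. Woodcock},
\textit{On the transcendence of certain series},
J. Algebra \textbf{121} (1989), 364--369.

\bibitem{VM} \textsc{D. Vargas-Montoya},
\textit{On the algebraic independence of $E$- and $G$-functions, I: A $p$-adic criterion},
preprint (2025), arXiv:2502.00768.

\end{thebibliography}

\end{document}
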